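\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{restated}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\frob}[1]{\lVert#1\rVert_F}

\title{Exact volume sampling from base times height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deshpande and Rademacher proved that $k$ rows of an $m$-by-$n$ matrix can be drawn with probability exactly proportional to their squared volume in $O(kmn^\omega\log n)$ arithmetic operations. We give a one-page proof from first principles, with the better bound $O(kmn^2+k^2n^\omega)$. The marginal probabilities of all rows are values of a single quadratic form, whose matrix is obtained by repeating the step $M\leftarrow\frac1j\tr(GM)I-GM$, where $G$ is the Gram matrix of the columns. The proof rests on the rule that volume is base times height. It uses no eigenvalues, no characteristic polynomials and no Cauchy--Binet formula.

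The same recursion has two further consequences:
\begin{enumerate}
\item Exact volume sampling in $O(kmn^2)$ operations, which is the bound of Guruswami and Sinop, using only schoolbook arithmetic.
\item Deterministic row-subset selection with the optimal Frobenius factor $\sqrt{k+1}$ in $O(kmn^2+k^2n^\omega)$ operations.
\end{enumerate}
\end{abstract}

\section{Introduction}

Volume sampling selects $k$ rows of a matrix at random, weighting each choice by the squared volume of the parallelepiped that the rows span. Deshpande, Rademacher, Vempala and Wang \cite{DRVW} introduced it to show that every matrix is well approximated within the span of a few of its own rows. In machine learning the same distribution is called a fixed-size determinantal point process \cite{KT}.

Although there are $\binom mk$ outcomes, the distribution can be sampled exactly in polynomial time. This is the main theorem of Deshpande and Rademacher \cite{DR}. The proofs that we know translate sums of squared volumes into statements about a spectrum, and then call an algorithm for characteristic polynomials or for eigenvectors. We show that both steps can be dropped. If each squared volume is multiplied by the corresponding orthogonal projector, the resulting sums obey a one-line recursion, and they contain all the probabilities that a sampler needs.

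\section{Volume sampling and earlier algorithms}

Let $A\in\R^{m\times n}$, and let $A_S$ consist of the rows indexed by $S\subseteq[m]=\{1,\dots,m\}$.

\begin{definition}
For $0\le k\le\rank(A)$, a \emph{volume sample of size $k$} from $A$ is a random $k$-subset $S$ of $[m]$ whose probability is proportional to $\det(A_SA_S^T)$.
\end{definition}

Throughout, $\omega\ge2$ is an exponent for which $n$-by-$n$ matrices can be multiplied in $O(n^\omega)$ operations. The result to be reproved is the following.

\begin{theorem}[\cite{DR}]\label{thm:DR}
Given $A\in\R^{m\times n}$ and $1\le k\le\rank(A)$, a volume sample of size $k$ can be drawn in $O(kmn^\omega\log n)$ arithmetic operations.
\end{theorem}

The algorithm of \cite{DR} picks a row according to its marginal probability, projects all rows orthogonally to it, and repeats. The work lies in finding the marginals, and it has four parts. Gram determinants are factored by a Schur complement. Sums of principal minors are identified with coefficients of a characteristic polynomial. These coefficients are transferred from an $m$-by-$m$ matrix to an $n$-by-$n$ one. Finally, the $O(n^\omega\log n)$ algorithm for characteristic polynomials \cite[Section 16.6]{ACT} is run on a separate matrix for every candidate row.

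Guruswami and Sinop reduced the number of characteristic polynomials by searching for the smallest index in the sample.

\begin{theorem}[\cite{GS}]\label{thm:GS}
For $m\ge n$, a volume sample of size $k$ can be drawn in $O(kmn^2)$ arithmetic operations.
\end{theorem}

Their correctness argument is short, but it depends on the same identities for principal minors and on the same fast subroutine. It adds a binary search and a table of $m$ partial Gram matrices.

Other familiar methods give different guarantees. The spectral sampler \cite{HKPV,KT} starts from an exact eigendecomposition, which finitely many arithmetic operations cannot provide in general. The Markov chain of \cite{AOR} samples approximately. The samplers without eigendecomposition in \cite{LGD,Poulson} treat determinantal processes given by a marginal kernel, with no conditioning on the size. Those in \cite{DW,KO} treat subsets of size at least $\rank(A)$.

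\subsection{Our results}

Our main contribution is a simple proof of the following statement.

\begin{theorem}[exact volume sampling]\label{thm:main}
Given $A\in\R^{m\times n}$ and $1\le k\le\rank(A)$, Algorithm \ref{alg:main} returns a volume sample of size $k$ in $O(kmn^2+k^2n^\omega)$ arithmetic operations.
\end{theorem}

Since $k\le m$, this is $O(kmn^\omega)$, so Theorem \ref{thm:DR} follows, without the logarithm. The whole proof consists of Lemmas \ref{lem:height}--\ref{lem:rec} and a short induction. We keep the pick-and-project loop of \cite{DR}. The four parts listed above are replaced by Lemma \ref{lem:height} and one matrix identity, which is checked by applying both sides to the rows. The only subroutine is the matrix product that defines $\omega$.

The next two results are not needed for Theorem \ref{thm:main}. The first recovers Theorem \ref{thm:GS} with no fast subroutine at all.

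\begin{theorem}[schoolbook volume sampling]\label{thm:school}
Given $A\in\R^{m\times n}$ and $1\le k\le\rank(A)$, Algorithm \ref{alg:school} returns a volume sample of size $k$ in $O(kmn^2)$ arithmetic operations.
\end{theorem}

The second recovers the deterministic guarantee of \cite{DR}, with a smaller operation count. Here $\pi_S(A)$ is $A$ with each row projected onto the row space of $A_S$, and $A_k$ is a best approximation to $A$ of rank $k$. The Frobenius factor is optimal \cite{DRVW}.

\begin{theorem}[deterministic row-subset selection]\label{thm:det}
Given $A\in\R^{m\times n}$ and $1\le k\le\rank(A)$, Algorithm \ref{alg:det} finds, in $O(kmn^2+k^2n^\omega)$ arithmetic operations, a $k$-subset $S$ with
\[
\frob{A-\pi_S(A)}\le\sqrt{k+1}\,\frob{A-A_k},\qquad
\norm{A-\pi_S(A)}_2\le\sqrt{(k+1)(n-k)}\,\norm{A-A_k}_2 .
\]
\end{theorem}

The recursion that we use is old. It is the Faddeev--LeVerrier recursion \cite[Chapter IV]{Gantmacher}, which is normally run for the scalars it produces, the coefficients of the characteristic polynomial. Using it that way inside the algorithm of \cite{DR} would leave that proof unchanged and give only $O(k^2mn^\omega)$. We use its intermediate \emph{matrices} instead.

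We also claim no novelty for the interpretation of these matrices in Lemma \ref{lem:rec}. It can be deduced from spectral formulas for the expected projector under volume sampling \cite{RK,DY,XXZ}. We recall that the recursive form, derived through rank-one projectors, appears in work of Entezari, Banerjee and Kalantari on block Kaczmarz methods, although we have not been able to verify that reference. For mutually orthogonal rows it reduces to the recursion for inclusion probabilities in conditional Poisson sampling; see Chen, Dempster and Liu \cite{CDL}. What we have not seen elsewhere is its use as the entire mechanism of an exact sampler, and the resulting proofs of the three theorems above.

\section{Preliminaries and notation}

We count arithmetic operations and comparisons on real numbers. As in \cite{DR}, we may draw an index with probability proportional to $m$ given nonnegative weights. This takes one uniform random number and $O(m)$ operations.

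We regard the rows $a_1,\dots,a_m$ of $A$ as column vectors, and put $G=A^TA=\sum_ia_ia_i^T$. We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. Let $P_S$ be the orthogonal projector onto the span of $\{a_i:i\in S\}$, and let $Q_S=I-P_S$. Define
\[
w(S)=\det(A_SA_S^T),\qquad Z_j=\sum_{|S|=j}w(S),\qquad M_j=\sum_{|S|=j}w(S)\,Q_S ,
\]
with $w(\emptyset)=1$, so that $Z_0=1$ and $M_0=I$. For another matrix $B$ we write $w_B(S)$, $Z_j(B)$ and $M_j(B)$. The weight $w(S)$ is positive if the rows in $S$ are independent, and zero otherwise. Thus $Z_k>0$ exactly when $k\le\rank(A)$.

Finally, $A/i=AQ_{\{i\}}$ denotes $A$ with every row projected orthogonally to $a_i$. Its $i$-th row is zero. For $a_i\neq0$ it equals $A-(Aa_i)a_i^T/\norm{a_i}^2$, so it costs $O(mn)$ operations.

We need one standard fact about determinants.

\begin{lemma}[base times height]\label{lem:height}
If $i\notin T$, then
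\[
w(T+i)\;=\;w(T)\,a_i^TQ_Ta_i\;=\;\norm{a_i}^2\,w_{A/i}(T).
\]
\end{lemma}
\begin{proof}
Subtracting a multiple of one row of a matrix $X$ from another does not change $\det(XX^T)$. By such steps in $A_{T+i}$ we can either replace $a_i$ by $Q_Ta_i$, or replace every $a_l$ with $l\in T$ by $Q_{\{i\}}a_l$. Either way, row $i$ becomes orthogonal to the other rows. The Gram matrix is then block diagonal, and its determinant is the stated product.
\end{proof}

\section{Volume sampling algorithms}

We first observe that one matrix holds the marginals of all the rows.

\begin{lemma}[marginals]\label{lem:marg}
For $j\ge1$ and $i\in[m]$,
\begin{equation}\label{eq:marg}
a_i^TM_{j-1}a_i\;=\sum_{|S|=j,\ S\ni i}w(S)\;=\;\norm{a_i}^2\,Z_{j-1}(A/i).
\end{equation}
The sum of these numbers over $i$ is $\tr(GM_{j-1})=jZ_j$.
\end{lemma}
\begin{proof}
Sum Lemma \ref{lem:height} over the $(j-1)$-sets $T$ that avoid $i$. The sets that contain $i$ add nothing to either end of \eqref{eq:marg}, since for them $Q_Ta_i=0$ and $w_{A/i}(T)=0$. Summing \eqref{eq:marg} over $i$ counts each $j$-set $j$ times.
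\end{proof}

Next, this matrix is easy to compute.

\begin{lemma}[recursion]\label{lem:rec}
For $j\ge1$,
\[
M_j\;=\;Z_jI-GM_{j-1}\;=\;\tfrac1j\tr(GM_{j-1})\,I-GM_{j-1}.
\]
\end{lemma}
\begin{proof}
For every set $S$ we have
\begin{equation}\label{eq:key}
\sum_{i\in S}w(S-i)\,a_ia_i^TQ_{S-i}\;=\;w(S)\,P_S .
\end{equation}
Indeed, if $x$ is orthogonal to the rows in $S$, then $a_i^TQ_{S-i}x=a_i^Tx=0$ for $i\in S$, so both sides send $x$ to zero. If $x=a_l$ with $l\in S$, then $Q_{S-i}x=0$ for $i\ne l$, and the remaining term sends $x$ to $w(S)a_l$ by Lemma \ref{lem:height}. So does the right side. Vectors of these two kinds span $\R^n$, which proves \eqref{eq:key}.

Now expand $GM_{j-1}$. Terms with $i\in T$ vanish, and we group the others by $S=T+i$:
\[
GM_{j-1}=\sum_{|T|=j-1}\ \sum_{i=1}^m w(T)\,a_ia_i^TQ_T=\sum_{|S|=j}w(S)\,P_S=Z_jI-M_j .
\]
The formula for $Z_j$ comes from Lemma \ref{lem:marg}.
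\end{proof}

\begin{framed}
\begin{alg}\label{alg:main}
{\bf Volume sampling}
\end{alg}
\noindent Input: $A\in\R^{m\times n}$ and $0\le k\le\rank(A)$.

\noindent Output: a volume sample of size $k$ from $A$.
\begin{enumerate}
\item If $k=0$, return $\emptyset$. Otherwise set $G\leftarrow A^TA$ and $M\leftarrow I$.
\item For $j=1$ to $k-1$, set $M\leftarrow\frac1j\tr(GM)\,I-GM$.
\item Pick $i$ with probability proportional to $p_i=a_i^TMa_i$.
\item Return $T+i$, where $T$ is the output of this algorithm on $(A/i,\,k-1)$.
\end{enumerate}
\end{framed}

\begin{restated}[Theorem \ref{thm:main}, restated]
Algorithm \ref{alg:main} returns a volume sample of size $k$ in $O(kmn^2+k^2n^\omega)$ arithmetic operations.
\end{restated}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By Lemma \ref{lem:rec}, step 2 ends with $M=M_{k-1}$. By Lemma \ref{lem:marg}, the $p_i$ are nonnegative and sum to $kZ_k>0$, and $p_i=\norm{a_i}^2Z_{k-1}(A/i)$.

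The chosen $i$ has $p_i>0$, so $Z_{k-1}(A/i)>0$ and the recursive call is valid. That call never selects the zero row $i$. By induction and Lemma \ref{lem:height}, it returns a $(k-1)$-set $T\not\ni i$ with probability
\[
\frac{w_{A/i}(T)}{Z_{k-1}(A/i)}=\frac{w(T+i)}{p_i}.
\]
Hence sets of weight zero are never returned. A $k$-set $S$ of positive weight has $p_i>0$ for all $i\in S$, and it is returned with probability
\[
\sum_{i\in S}\frac{p_i}{kZ_k}\cdot\frac{w(S)}{p_i}=\frac{w(S)}{Z_k}.
\]
Each of the $k$ rounds spends $O(kn^\omega)$ operations on step 2, and $O(mn^2)$ on $G$, the $p_i$ and $A/i$.
\end{proof}

This completes the proof of Theorem \ref{thm:DR}.

\subsection{Volume sampling without fast matrix multiplication}

The recursion can also be applied to one vector at a time. Suppose that we know $G=B^TB$ and $z_j=Z_j(B)$ for $1\le j\le r$, for some matrix $B$. Given $b\in\R^n$, put
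\begin{equation}\label{eq:vec}
x_0=b,\qquad y_j=b^Tx_{j-1},\qquad x_j=z_jb-Gx_{j-1}\qquad(j=1,\dots,r).
\end{equation}
This costs $O(rn^2)$ operations. Lemma \ref{lem:rec} gives $x_j=M_j(B)b$, and so $y_j=b^TM_{j-1}(B)b$. This lets us keep the $z_j$ up to date while deciding on the rows in order. The order of decisions is that of \cite{GS}; see also \cite{LGD,Poulson}.

\begin{framed}
\begin{alg}\label{alg:school}
{\bf Volume sampling with schoolbook arithmetic}
\end{alg}
\noindent Input: $A\in\R^{m\times n}$ and $1\le k\le\rank(A)$.

\noindent Output: a volume sample of size $k$ from $A$.
\begin{enumerate}
\item Set $r\leftarrow k$, $G\leftarrow0$ and $z_1,\dots,z_k\leftarrow0$. For $i=1$ to $m$, run \eqref{eq:vec} with $b=a_i$, then add $y_j$ to each $z_j$ and add $bb^T$ to $G$.
\item Set $B\leftarrow A$ and $S\leftarrow\emptyset$. For $i=1$ to $m$, as long as $r>0$, run \eqref{eq:vec} with $b$ equal to row $i$ of $B$, and do one of the following.
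\begin{enumerate}
\item With probability $y_r/z_r$: set $S\leftarrow S+i$, $B\leftarrow B/i$, $G\leftarrow B^TB$ and $r\leftarrow r-1$, then set $z_j\leftarrow y_{j+1}/\norm b^2$ for $1\le j\le r$.
\item Otherwise: set row $i$ of $B$ to zero, subtract $bb^T$ from $G$, and subtract $y_j$ from $z_j$ for $1\le j\le r$.
\end{enumerate}
\item Return $S$.
\end{enumerate}
\end{framed}

\begin{restated}[Theorem \ref{thm:school}, restated]
Algorithm \ref{alg:school} returns a volume sample of size $k$ in $O(kmn^2)$ arithmetic operations.
\end{restated}
\begin{proof}
By Lemma \ref{lem:height}, appending a row $b$ to a matrix $B$ increases $Z_j(B)$ by $b^TM_{j-1}(B)b$. So step 1, which builds up $A$ from the matrix with no rows, ends with $G=A^TA$ and $z_j=Z_j(A)$.

In step 2, Lemma \ref{lem:marg} says that $y_j$ is the total $w_B$-weight of the $j$-sets containing $i$, and that $y_j=\norm b^2Z_{j-1}(B/i)$. Thus both branches preserve $G=B^TB$ and $z_j=Z_j(B)$ for $j\le r$. A branch taken with positive probability also preserves $Z_r(B)>0$. After iteration $i$ the first $i$ rows of $B$ are zero, so the loop ends with $r=0$.

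A volume sample of size $r$ from $B$ contains $i$ with probability $y_r/z_r$. Given that it does, the rest of it is a volume sample of size $r-1$ from $B/i$, by Lemma \ref{lem:height}. Given that it does not, it is a volume sample of size $r$ from $B$ with row $i$ set to zero. These are the two branches, so correctness follows by backward induction on $i$.

There are at most $2m$ runs of \eqref{eq:vec}, each costing $O(kn^2)$ together with its updates of the $z_j$ and its rank-one update of $G$. Branch (a) is taken $k$ times and costs $O(mn^2)$ each time.
\end{proof}

\section{Derandomized row-subset selection}

For $0\le k\le\rank(A)$, let $\Phi_k(A)=(k+1)Z_{k+1}/Z_k$. Since $\frob{A-\pi_S(A)}^2=\tr(GQ_S)$, the expected squared error of a volume sample of size $k$ is $\tr(GM_k)/Z_k=\Phi_k(A)$. The following bound is due to \cite{DRVW} for $r=k$ and to \cite{GS} in general. It too follows directly from the recursion. Singular values enter here only because they describe the best approximation.

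\begin{lemma}\label{lem:bound}
For $0\le r\le k\le\rank(A)$, we have $\Phi_k(A)\le\frac{k+1}{k+1-r}\frob{A-A_r}^2$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $G$, with eigenvalues $\sigma_1^2\ge\dots\ge\sigma_n^2$. By definition, $0\preceq M_j\preceq Z_jI$ for all $j$. So by Lemma \ref{lem:rec}, the number
\[
v_l^TGM_kv_l\;=\;Z_{k+1}-v_l^TM_{k+1}v_l\;=\;\sigma_l^2\,v_l^TM_kv_l
\]
is at most $Z_{k+1}$, and also at most $\sigma_l^2Z_k$. Using the first bound for $l\le r$ and the second for $l>r$ gives
\[
(k+1)Z_{k+1}=\tr(GM_k)\le rZ_{k+1}+Z_k\sum_{l>r}\sigma_l^2 .
\]
The last sum equals $\frob{A-A_r}^2$, and rearranging proves the lemma.
\end{proof}

As in \cite{DR}, we now apply the method of conditional expectations.

\begin{framed}
\begin{alg}\label{alg:det}
{\bf Deterministic row-subset selection}
\end{alg}
\noindent Run Algorithm \ref{alg:main} with step 3 replaced, in every round, by the following. Compute $M_k$ by one more step of the recursion. Among the indices with $p_i>0$, pick one that minimizes $q_i/p_i$, where $q_i=a_i^TM_ka_i$.
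\end{framed}

\begin{restated}[Theorem \ref{thm:det}, restated]
Algorithm \ref{alg:det} finds, in $O(kmn^2+k^2n^\omega)$ arithmetic operations, a $k$-subset $S$ with
\[
\frob{A-\pi_S(A)}\le\sqrt{k+1}\,\frob{A-A_k},\qquad
\norm{A-\pi_S(A)}_2\le\sqrt{(k+1)(n-k)}\,\norm{A-A_k}_2 .
\]
\end{restated}
\begin{proof}
The operation count and the validity of the recursive calls are as for Algorithm \ref{alg:main}. All $p_l$ and $q_l$ are nonnegative, so by Lemma \ref{lem:marg} the chosen $i$ satisfies
\[
\Phi_{k-1}(A/i)=k\,\frac{q_i}{p_i}\le k\,\frac{\sum_lq_l}{\sum_lp_l}=\Phi_k(A).
\]
The successive projections perform Gram--Schmidt orthogonalization on the chosen rows, so after $k$ rounds the matrix is $AQ_S=A-\pi_S(A)$. Since $\Phi_0(B)=\frob B^2$ for every $B$, Lemma \ref{lem:bound} with $r=k$ gives
\[
\norm{AQ_S}_2^2\le\frob{AQ_S}^2\le\Phi_k(A)\le(k+1)\frob{A-A_k}^2\le(k+1)(n-k)\norm{A-A_k}_2^2 .
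\]
The last step holds because $A-A_k$ has rank at most $n-k$.
\end{proof}

\section{Discussion}

Theorem \ref{thm:main} needs only one algebraic identity, \eqref{eq:key}, beyond base times height. We close with two questions that it suggests.
\begin{itemize}
\item Our guarantees, like those of \cite{DR,GS}, concern exact arithmetic. The recursion subtracts matrices that may be nearly equal, and we make no claim about rounding errors. Is there a numerically stable sampler with an equally short proof?
\item Algorithm \ref{alg:main} discards the matrices $M_j$ after each round. Updating them instead might remove a factor of $k$ from the running time. Can this be done without complicating the argument?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AOR}
N.~Anari, S.~Oveis Gharan, and A.~Rezaei.
\newblock Monte Carlo Markov chain algorithms for sampling strongly Rayleigh distributions and determinantal point processes.
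\newblock In {\em Conference on Learning Theory (COLT)}, 2016.

\bibitem{ACT}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\newblock {\em Algebraic Complexity Theory}.
\newblock Springer, 1997.

\bibitem{CDL}
X.-H. Chen, A.~P. Dempster, and J.~S. Liu.
\newblock Weighted finite population sampling to maximize entropy.
\newblock {\em Biometrika}, 81(3):457--469, 1994.

\bibitem{DW}
M.~Derezi\'nski and M.~K. Warmuth.
\newblock Reverse iterative volume sampling for linear regression.
\newblock arXiv:1806.01969, 2018.

\bibitem{DY}
M.~Derezi\'nski and J.~Yang.
\newblock Solving dense linear systems faster than via preconditioning.
\newblock arXiv:2312.08893, 2023.

\bibitem{DR}
A.~Deshpande and L.~Rademacher.
\newblock Efficient volume sampling for row/column subset selection.
\newblock In {\em IEEE Symposium on Foundations of Computer Science (FOCS)}, 2010. arXiv:1004.4057.

\bibitem{DRVW}
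A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang.
\newblock Matrix approximation and projective clustering via volume sampling.
\newblock {\em Theory of Computing}, 2:225--247, 2006.

\bibitem{Gantmacher}
F.~R. Gantmacher.
\newblock {\em The Theory of Matrices}, volume 1.
\newblock Chelsea, 1959.

\bibitem{GS}
V.~Guruswami and A.~K. Sinop.
\newblock Optimal column-based low-rank matrix reconstruction.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2012. arXiv:1104.1732.

\bibitem{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag.
\newblock Determinantal processes and independence.
\newblock {\em Probability Surveys}, 3:206--229, 2006.

\bibitem{KO}
I.~Kozyrev and A.~Osinsky.
\newblock Subset selection for matrices by volume sampling.
\newblock arXiv:2610.08576, 2026.

\bibitem{KT}
A.~Kulesza and B.~Taskar.
\newblock $k$-DPPs: fixed-size determinantal point processes.
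\newblock In {\em International Conference on Machine Learning (ICML)}, 2011.

\bibitem{LGD}
C.~Launay, B.~Galerne, and A.~Desolneux.
\newblock Exact sampling of determinantal point processes without eigendecomposition.
\newblock arXiv:1802.08429, 2018.

\bibitem{Poulson}
J.~Poulson.
\newblock High-performance sampling of generic determinantal point processes.
\newblock arXiv:1905.00165, 2019.

\bibitem{RK}
A.~Rodomanov and D.~Kropotov.
\newblock A randomized coordinate descent method with volume sampling.
\newblock arXiv:1904.04587, 2019.

\bibitem{XXZ}
R.~Xiang, J.~Xie, and Q.~Zhang.
\newblock Randomized block Kaczmarz with volume sampling: momentum acceleration and efficient implementation.
\newblock arXiv:2503.13941, 2025.

\end{thebibliography}

\end{document}
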